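\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On matching-different permutations: the $3^\ell$ conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two permutations of the positive integers are \textit{$G$-different} if in some position they contain the two ends of an edge of the graph $G$. Let $K(\ell)$ be the largest size of a family of pairwise $G$-different permutations, over all graphs $G$ with $\ell$ edges. K\"orner, Malvenuto and Simonyi showed that the maximum is attained by a matching, and they conjectured that $K(\ell)=3^\ell$ for every $\ell$. We disprove this conjecture by an explicit construction which gives
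$$K(92)\geq 3^{92}+1, \qquad \text{and hence} \qquad \lim_{\ell\rightarrow\infty}\sqrt[\ell]{K(\ell)}>3.$$
We also show that the conjectured bound is valid for families in which no two members have the ends of an edge interchanged. Finally, we prove that the line graph of the complete directed graph on $m$ vertices has Shannon OR-capacity larger than $3$ if and only if $m\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

Several extremal problems ask how many permutations can be chosen so that any two of them put adjacent vertices of a given graph in a common position, see \cite{oriented,gkz,colliding,kms}. The first of these is due to K\"orner and Malvenuto \cite{colliding}, who considered permutations of $[n]=\{1,2,\ldots,n\}$ and the path that joins consecutive integers. In order to study this problem, K\"orner, Malvenuto and Simonyi \cite{kms} introduced the following graph invariant.

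\begin{defi}
Let $G$ be a finite simple graph whose vertices are positive integers. Two permutations $\pi,\sigma$ of the positive integers are $G$-different if $\{\pi(i),\sigma(i)\}\in E(G)$ for some $i$. The maximal number of pairwise $G$-different permutations is denoted by $\kappa(G)$, and $K(\ell):=\max\{\kappa(G): |E(G)|=\ell\}$.
\end{defi}

We write $F+G$ for the vertex disjoint union of $F$ and $G$, and $\ell K_2$ for the matching with edges $\{1,2\},\ldots,\{2\ell-1,2\ell\}$.

\begin{prop}[\cite{kms}]\label{prop:known}
We have $\kappa(K_2)=3$, and $\kappa(F+G)\geq\kappa(F)\kappa(G)$ for all graphs $F$ and $G$. For every positive integer $\ell$,
$$3^\ell\leq K(\ell)=\kappa(\ell K_2)\leq 4^\ell.$$
\end{prop}

The three cyclic shifts of $(1,2,3)$ are pairwise $K_2$-different, and the lower bound comes from using such a triple for every edge of the matching, on disjoint sets of positions. This product construction was conjectured to be optimal.

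\begin{conj}[K\"orner, Malvenuto, Simonyi \cite{kms}]\label{conj:kms}
For every positive integer $\ell$, $K(\ell)=3^\ell$.
\end{conj}

It is pointed out in \cite{kms} that no pair of graphs with $\kappa(F+G)>\kappa(F)\kappa(G)$ was known, and that the conjecture would follow if there were none. Golowich, Kim and Zhou \cite{gkz} confirmed the conjecture for $\ell=2$ with the help of a computer, and they improved the upper bound $4^\ell$ by a constant factor. As far as we know, the lower bound has not been improved for any $\ell$. Our main result is that Conjecture \ref{conj:kms} is false.

\begin{thm}\label{thm:main}
$K(92)\geq 3^{92}+1$.
\end{thm}

The proof can be checked by hand. Let $\gamma:=(3^{92}+1)^{1/92}$, so that $\gamma>3$.

\begin{corr}\label{corr:main}
The following statements hold.
\begin{enumerate}
\item $K(\ell)>3^\ell$ for every $\ell\geq 92$, and $\lim_{\ell\rightarrow\infty}\sqrt[\ell]{K(\ell)}\geq\gamma$.
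\item There is a matching $F$ with $\kappa(F+K_2)>\kappa(F)\kappa(K_2)$.
\item There are $\Omega(\gamma^\ell)$ pairwise $\ell K_2$-different permutations of the finite set $[2\ell]$.
\end{enumerate}
\end{corr}
\begin{proof}
If $\ell=92q+r$, then Proposition \ref{prop:known} gives $K(\ell)\geq(3^{92}+1)^q3^r$. The limit exists because $K$ is supermultiplicative. For the second statement take $F=(j-1)K_2$, where $j$ is the least integer with $K(j)>3^j$.

For the third statement we fill in unused positions, as in \cite{kms,gkz}. Let $f(\ell)$ be the maximal number of pairwise $\ell K_2$-different permutations of $[2\ell]$. Fix a family of $3^{92}+1$ pairwise $92K_2$-different permutations. If $\ell$ is large, then each of them has the numbers $1,\ldots,184$ in its first $2\ell$ positions. Keep these numbers in place, and fill the other $2\ell-184$ positions from left to right with each member of an optimal family for the remaining $\ell-92$ edges. This shows that $f(\ell)\geq(3^{92}+1)f(\ell-92)$.
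\end{proof}

We say that $\pi$ and $\sigma$ \textit{reverse} the edge $\{u,v\}$ if $\pi^{-1}(u)=\sigma^{-1}(v)$ and $\pi^{-1}(v)=\sigma^{-1}(u)$. A reversal looks wasteful, since one edge separates the same two permutations twice. Our next result shows that no counterexample can avoid it.

\begin{thm}\label{thm:noreversal}
Let $G$ be a graph with $\ell$ edges. If no two members of a family of pairwise $G$-different permutations reverse an edge of $G$, then the family has at most $3^\ell$ members.
\end{thm}

The product construction shows that Theorem \ref{thm:noreversal} is sharp for matchings. Conjecture \ref{conj:kms} can also be phrased in terms of graph capacity. Let $S_m$ be the line graph of the complete directed graph on $m$ vertices, also called a symmetric shift graph. Let $C(S_m)$ be its Shannon OR-capacity, which is the Shannon capacity of its complement. The conjecture is equivalent to the statement that $C(S_m)=3$ for all $m\geq3$, and we determine exactly when this equality holds.

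\begin{thm}\label{thm:capacity}
We have $C(S_3)=C(S_4)=3$, and for every $m\geq5$
$$3<\gamma\leq C(S_m)\leq 4-\frac4m.$$
\end{thm}

Our construction rearranges a family of the conjectured size until one more member can be added. This is the strategy by which Bohman and Holzman \cite{bh} proved that the complement of every odd cycle has Shannon capacity larger than $2$. Csonka and Simonyi \cite{cs} obtained a similar gain of one element for Mycielskians of complete graphs. Our last step adapts a more economical construction for odd cycles, found by Day and Johnson \cite{dj} and independently by Zhu \cite{zhu}. These constructions for odd cycles start from a path of odd length whose two ends are adjacent to a fixed vertex. The main new ingredient here is a substitute for this path, in which vertices are replaced by sets of two-letter words and edges by cliques of size nine (Lemma \ref{lem:chain}).

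Section \ref{sec:noreversal} translates the problem into the language of words and contains the proof of Theorem \ref{thm:noreversal}. Theorem \ref{thm:main} is proved in Section \ref{sec:lower} and Theorem \ref{thm:capacity} in Section \ref{sec:capacity}. We collect some open questions in Section \ref{sec:open}.

\section{When no edge is reversed}\label{sec:noreversal}

Only the positions of the ends of the edges matter, so we record them edge by edge.

\begin{defi}
A letter over a set $V$ is an ordered pair of distinct elements of $V$, and we write $ab$ for the pair $(a,b)$. The letters $ab$ and $cd$ collide if $b=c$ or $a=d$. They collide simply if exactly one of these equalities holds. A word of length $\ell$ is a sequence of $\ell$ letters. Two words of the same length collide if in some coordinate their letters collide.
\end{defi}

Note that no word collides with itself. The following reformulation is essentially the line graph description of $K(\ell)$ given in \cite{kms}.

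\begin{claim}\label{claim:words}
$K(\ell)$ is the maximal number of pairwise colliding words of length $\ell$ over a finite set.
\end{claim}
\begin{proof}
Let $\{u_1,v_1\},\ldots,\{u_\ell,v_\ell\}$ be the edges of $G$. Assign to a permutation $\pi$ the word whose $i$-th letter is $(\pi^{-1}(u_i),\pi^{-1}(v_i))$. Two permutations are $G$-different if and only if their words collide.

Conversely, let $V$ be finite and choose $\ell$ disjoint blocks of positions, each of them indexed by $V$. Given a word whose $i$-th letter is $a_ib_i$, put $2i-1$ in position $a_i$ and $2i$ in position $b_i$ of the $i$-th block. Complete this to a permutation arbitrarily. Colliding words give $\ell K_2$-different permutations.
\end{proof}

Our upper bounds use the method of Lov\'asz in the following form.

\begin{lem}[\cite{lovasz}]\label{lem:lovasz}
Let $h$ be a unit vector in a Euclidean space. Suppose that every letter $x$ is assigned a vector $u(x)$ with $\langle u(x),h\rangle=1$ and $\|u(x)\|^2=\lambda$. Let $\mathcal F$ be a family of words of length $\ell$ such that any two of them have letters with orthogonal vectors in some coordinate. Then $|\mathcal F|\leq \lambda^\ell$.
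\end{lem}
\begin{proof}
The vectors $u(x_1)\otimes\cdots\otimes u(x_\ell)$ with $(x_1,\ldots,x_\ell)\in\mathcal F$ are pairwise orthogonal. Each has squared norm $\lambda^\ell$ and has inner product $1$ with the unit vector $h^{\otimes\ell}$. Bessel's inequality gives $|\mathcal F|\lambda^{-\ell}\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noreversal}]
Pass to words over a finite set $V$ as in Claim \ref{claim:words}. Since no edge is reversed, any two of these words have simply colliding letters in some coordinate. Take orthonormal vectors $h$ and $e_a$ $(a\in V)$, and let $u(ab):=h+e_a-e_b$. Then $\langle u(ab),h\rangle=1$ and $\|u(ab)\|^2=3$. Two simply colliding letters have the form $ab$, $bc$ with $a,b,c$ distinct, and $\langle u(ab),u(bc)\rangle=1-1=0$. Thus Lemma \ref{lem:lovasz} applies with $\lambda=3$.
\end{proof}

\section{The lower bound for $\ell=92$}\label{sec:lower}

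In this section all letters are over the five-element set $V=\{1,2,3,s,t\}$. We will find $3^{92}$ pairwise colliding words of length $92$, each of which also collides with the constant word $(st,\ldots,st)$. We first build a long ``chain'' of sets of short words, and then we shorten the chain at the cost of making the words longer.

\subsection{Marked words and chains}

\begin{defi}
A letter is marked if it collides with $st$, that is, if its first element is $t$ or its second element is $s$. A word is marked if it contains at least one marked letter.
\end{defi}

\begin{defi}
A full family is a set of $3^d$ pairwise colliding words of length $d$, for some $d\geq1$. A set $X$ of words of length $d$ is completable if there is a full family $F\supseteq X$ of words of length $d$ such that every word in $F\setminus X$ is marked.
\end{defi}

We identify letters with words of length one. For any three distinct elements $a,b,c\in V$ the set $\{ab,bc,ca\}$ is full. Hence for distinct $a,b\in\{1,2,3\}$ the sets
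\begin{equation}\label{eq:basic}
T:=\{12,23,31\},\qquad \{sa,at\},\qquad \{sa,ab\},\qquad \{ab,bt\}
\end{equation}
are completable. Indeed, $T$ is full, and the other three are completed by the marked letters $ts$, $bs$ and $ta$, respectively.

\begin{defi}
An $(n,d)$-chain is a sequence $X_1,\ldots,X_{2n}$ of sets of words of length $d$ with the following properties.
\begin{enumerate}
\item $X_1=X_{2n}=\emptyset$.
\item For every $1\leq i<2n$ the sets $X_i$ and $X_{i+1}$ are disjoint and their union is completable.
\end{enumerate}
\end{defi}

A $(1,d)$-chain exists if and only if there is a full family of marked words of length $d$. Our goal is therefore a $(1,92)$-chain. Making a chain longer is easy: if $X_1,\ldots,X_{2n}$ is an $(n,d)$-chain, then
\begin{equation}\label{eq:longer}
X_1,X_2,X_1,X_2,X_3,\ldots,X_{2n}
\end{equation}
is an $(n+1,d)$-chain.

\subsection{Product constructions}

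For sets of words $X$ and $Y$, let $X\times Y$ be the set of concatenations of a word of $X$ with a word of $Y$. A concatenation is marked as soon as one of its two parts is marked. We use two ways of building full families, the first of which is the usual substitution.

\begin{claim}\label{claim:subst}
Let $R$ be a completable set of letters, and for each $r\in R$ let $L_r$ be a completable set of letters. Then both $\bigcup_{r\in R}\{r\}\times L_r$ and $\bigcup_{r\in R}L_r\times\{r\}$ are completable.
\end{claim}
\begin{proof}
Add marked letters to $R$ and to each $L_r$ to get full families $F$ and $F_r$. For $r\in F\setminus R$ let $F_r:=T$. The nine words of $\bigcup_{r\in F}\{r\}\times F_r$ collide pairwise, namely in the first coordinate where they differ. Those that are not in $\bigcup_{r\in R}\{r\}\times L_r$ are marked. For the second set, exchange the two coordinates.
\end{proof}

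\begin{defi}
A frame is a quintuple $(A',A,M,B,B')$ of possibly empty sets of words of a common length such that each of
$$A'\cup A,\qquad A\cup M\cup B,\qquad B\cup B'$$
is a disjoint union and is a full family.
\end{defi}

Thus $A'$ is a replacement for $M\cup B$, and $B'$ is a replacement for $A\cup M$. Nothing is assumed about collisions between $A'$ and $B'$. A frame read backwards is again a frame.

\medskip
\noindent{\bf Pinwheel construction.} The pinwheel of the frames $(A',A,M,B,B')$ and $(C',C,N,D,D')$ is the union of the five sets
$$W_1=A'\times C,\quad W_2=A\times D',\quad W_3=B'\times D,\quad W_4=B\times C',\quad W_5=M\times N,$$
see Figure \ref{fig:pinwheel}. The word lengths of the two frames may be different.
\medskip

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.6]
\draw (1,0) rectangle (3,1);
\draw (0,0) rectangle (1,2);
\draw (0,2) rectangle (2,3);
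\draw (2,1) rectangle (3,3);
\node at (2,0.5) {$A'\times C$};
\node at (0.5,1) {$A\times D'$};
\node at (1,2.5) {$B'\times D$};
\node at (2.5,2) {$B\times C'$};
\node at (1.5,1.5) {$M\times N$};
\node at (0.5,-0.2) {$A$};
\node at (1.5,-0.2) {$M$};
\node at (2.5,-0.2) {$B$};
\node at (-0.2,0.5) {$C$};
\node at (-0.2,1.5) {$N$};
\node at (-0.2,2.5) {$D$};
\end{tikzpicture}
\end{center}
\caption{The product of $A\cup M\cup B$ and $C\cup N\cup D$ is cut into five boxes, and the long side of each outer box is replaced.}
\label{fig:pinwheel}
\end{figure}

\begin{claim}\label{claim:pinwheel}
The sets $W_1,\ldots,W_5$ are pairwise disjoint and their union is a full family.
\end{claim}
\begin{proof}
Each $W_i$ is a product of two sets of pairwise colliding words, so its words collide pairwise. For $i<j$ the following table names two factors, either the first factors of $W_i$ and $W_j$ or their second factors, that are disjoint subsets of a common full family.
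\[
\begin{array}{c|cccc}
 & W_2 & W_3 & W_4 & W_5\\ \hline
W_1 & A',A & C,D & C,C' & C,N\\
W_2 & & D',D & A,B & A,M\\
W_3 & & & B',B & D,N\\
W_4 & & & & B,M
\end{array}
\]
Hence every word of $W_i$ collides with every word of $W_j$, and in particular these sets are disjoint.

It remains to count the words. Let $a,b,c,d$ be the sizes of $A,B,C,D$, and let $p$ and $q$ be the sizes of the full families in the first and in the second frame. Then
\begin{align*}
|W_1|+|W_2|+|W_3|+|W_4|&=(p-a)c+a(q-d)+(p-b)d+b(q-c)\\
&=pq-(p-a-b)(q-c-d)=pq-|W_5|.
\end{align*}
Thus there are $pq$ words in total, as required.
\end{proof}

\begin{remark}
The four outer boxes correspond to the four-word configuration used for odd cycles in \cite{bh,zhu}. The five-box pattern is also familiar from the domino basis of Bennett et al.\ \cite{domino}.
\end{remark}

\subsection{A chain of two-letter words}

A chain has to get away from the empty set. The next claim makes this possible: it gives a completable set that remains completable when an unmarked word is added to it. Let
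$$Y:=\{(2t,23),\ (12,2t),\ (s2,12),\ (23,s2)\}.$$

\begin{claim}\label{claim:start}
Both $Y$ and $Y\cup\{(31,31)\}$ are completable.
\end{claim}
\begin{proof}
The sets $T$, $\{12,2t,t1\}$, $\{s2,23,3s\}$ and $\{s2,2t,ts\}$ are full. Therefore
\begin{align*}
\Phi&:=\big(\{23,3s\},\{s2\},\{ts\},\{2t\},\{12,t1\}\big),\\
\Psi&:=\big(\{2t,t1\},\{12\},\{31\},\{23\},\{s2,3s\}\big)
\end{align*}
are frames. The pinwheel of $\Phi$ with itself consists of the words
\[
\begin{array}{ccccc}
(23,s2)&(s2,12)&(12,2t)&(2t,23)&\\
(3s,s2)&(s2,t1)&(t1,2t)&(2t,3s)&(ts,ts).
\end{array}
\]
The pinwheel of $\Psi$ with $\Psi$ read backwards consists of the words
\[
\begin{array}{ccccc}
(2t,23)&(12,2t)&(s2,12)&(23,s2)&(31,31)\\
(t1,23)&(12,t1)&(3s,12)&(23,3s).&
\end{array}
\]
In both arrays the $i$-th column is $W_i$, and both families are full by Claim \ref{claim:pinwheel}. The upper rows are $Y$ and $Y\cup\{(31,31)\}$, and all the words in the lower rows are marked.
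\end{proof}

\begin{lem}\label{lem:chain}
There is a $(10,2)$-chain.
\end{lem}
\begin{proof}
The first eleven sets of the chain are
\begin{align*}
X_1&=\emptyset, & X_7&=\{(3t,12),(31,31)\},\\
X_2&=Y, & X_8&=\{(23,12),(s3,23),(31,23),(1t,31)\},\\
X_3&=\{(31,31)\}, & X_9&=\{(s2,12),(21,31)\},\\
X_4&=\{(31,s3)\}\cup(\{s3\}\times T), & X_{10}&=\{(s2,s1),(21,1t)\},\\
X_5&=\{(31,3t)\}, & X_{11}&=\{(s2,1t),(21,s1)\}.\\
X_6&=\{(31,23)\}\cup(\{s3\}\times T), & &
\end{align*}
Consecutive sets in this list are disjoint. The unions $X_1\cup X_2$ and $X_2\cup X_3$ are completable by Claim \ref{claim:start}. For $3\leq i\leq10$ we group the words of $X_i\cup X_{i+1}$ by their first or by their second letter, as shown below. An entry $r:L$ means that $L$ is the set of letters that occur together with the grouping letter $r$.
\[\def\arraystretch{1.2}
\begin{array}{c|c|lll}
i&\text{grouped by}&\multicolumn{3}{c}{\text{groups of }X_i\cup X_{i+1}}\\ \hline
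3&\text{first letter}& s3:T & 31:\{s3,31\} &\\
4&\text{first letter}& s3:T & 31:\{s3,3t\} &\\
5&\text{first letter}& s3:T & 31:\{23,3t\} &\\
6&\text{second letter}& 12:\{s3,3t\} & 23:\{s3,31\} & 31:\{s3,31\}\\
7&\text{second letter}& 12:\{23,3t\} & 23:\{s3,31\} & 31:\{31,1t\}\\
8&\text{second letter}& 12:\{s2,23\} & 23:\{s3,31\} & 31:\{21,1t\}\\
9&\text{first letter}& s2:\{s1,12\} & 21:\{31,1t\} &\\
10&\text{first letter}& s2:\{s1,1t\} & 21:\{s1,1t\} &
\end{array}
\]
In each row the set of grouping letters is $\{s3,31\}$, $T$ or $\{s2,21\}$. These three sets, and all the sets $L$ in the table, are of the form (\ref{eq:basic}). By Claim \ref{claim:subst} each of these eight unions is completable.

The rest of the chain is obtained by symmetry. Let $a\mapsto\bar a$ be the permutation of $V$ that exchanges $s$ and $t$ and fixes $1,2,3$. The involution $ab\mapsto\bar b\bar a$ of the letters preserves collisions. It fixes $st$, so it maps marked letters to marked letters. Let $\tau$ be the map on words of length two that applies this involution to the second letter and leaves the first letter unchanged. Then $\tau$ is a bijection that maps completable sets to completable sets. The involution exchanges $s1$ and $1t$, so $\tau(X_{10})=X_{11}$. Define $X_{21-i}:=\tau(X_i)$ for $1\leq i\leq9$. Then $X_{20}=\emptyset$, and every pair of consecutive sets among $X_{11},\ldots,X_{20}$ is the image of a pair of consecutive sets among $X_1,\ldots,X_{10}$. Hence $X_1,\ldots,X_{20}$ is a chain.
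\end{proof}

\subsection{Shortening the chain}

The choice of indices in the next operation is that of the $(n;n+1,2n)$-expansion of Zhu \cite{zhu}, see also \cite{dj}. We have to verify that it still works for chains, whose full families contain additional marked words.

\medskip
\noindent{\bf Shortening operation.} Let $n\geq1$, let $P_1,\ldots,P_{2n+2}$ be an $(n+1,d)$-chain and let $Q_1,\ldots,Q_{4n}$ be a $(2n,e)$-chain. The output of the operation is the sequence
$$R_i:=(P_i\times Q_{2i})\cup(P_{i+2}\times Q_{2i-1})\qquad(1\leq i\leq2n).$$

\begin{claim}\label{claim:shorten}
$R_1,\ldots,R_{2n}$ is an $(n,d+e)$-chain.
\end{claim}
\begin{proof}
The set $R_1$ is empty because $P_1=Q_1=\emptyset$, and $R_{2n}$ is empty because $Q_{4n}=P_{2n+2}=\emptyset$.

Fix $1\leq i<2n$ and let $A:=P_{i+1}$ and $B:=P_{i+2}$. Complete $P_i\cup A$, $A\cup B$ and $B\cup P_{i+3}$ to full families $F_1,F_2,F_3$ by adding marked words, and let
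$$A':=F_1\setminus A,\qquad M:=F_2\setminus(A\cup B),\qquad B':=F_3\setminus B.$$
Then $(A',A,M,B,B')$ is a frame with $P_i\subseteq A'$ and $P_{i+3}\subseteq B'$. All the words of $A'\setminus P_i$, $M$ and $B'\setminus P_{i+3}$ are marked. In the same way we get a frame $(C',C,N,D,D')$ with
$$Q_{2i-1}\subseteq C',\qquad C=Q_{2i},\qquad D=Q_{2i+1},\qquad Q_{2i+2}\subseteq D',$$
in which all the words of $C'\setminus Q_{2i-1}$, $N$ and $D'\setminus Q_{2i+2}$ are marked. In the pinwheel of these two frames we have
\begin{align*}
P_i\times Q_{2i}&\subseteq W_1, & P_{i+2}\times Q_{2i-1}&\subseteq W_4,\\
P_{i+1}\times Q_{2i+2}&\subseteq W_2, & P_{i+3}\times Q_{2i+1}&\subseteq W_3.
\end{align*}
The two products in the first line form $R_i$ and the two in the second line form $R_{i+1}$. Every other word of the pinwheel has a marked first part or a marked second part. By Claim \ref{claim:pinwheel} the sets $R_i$ and $R_{i+1}$ are disjoint and their union is completable.
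\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d_n:=2$ for $n\geq10$, and let $d_n:=d_{n+1}+d_{2n}$ for $n=9,8,\ldots,1$. There is an $(n,d_n)$-chain for every $n\geq 1$. For $n\geq10$ this follows from Lemma \ref{lem:chain} and (\ref{eq:longer}), and for smaller $n$ it follows from Claim \ref{claim:shorten} by downward induction. The values of $d_n$ are
\[
\begin{array}{c|cccccccccc}
n&10&9&8&7&6&5&4&3&2&1\\ \hline
d_n&2&4&6&8&10&12&18&28&46&92.
\end{array}
\]
Thus there is a $(1,92)$-chain, which gives $3^{92}$ pairwise colliding marked words of length $92$. Each of them collides with $(st,\ldots,st)$, and is therefore different from it. Together with this word we have $3^{92}+1$ pairwise colliding words, and the theorem follows from Claim \ref{claim:words}.
\end{proof}

\section{Connection with Shannon capacity}\label{sec:capacity}

The vertices of $S_m$ are the letters over $[m]$, and two of them are adjacent if they collide. Let $\omega(m,\ell)$ be the maximal number of pairwise colliding words of length $\ell$ over $[m]$. This is the clique number of the $\ell$-th OR-power of $S_m$, and by definition
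$$C(S_m)=\sup_{\ell\geq1}\sqrt[\ell]{\omega(m,\ell)}.$$
Claim \ref{claim:words} says that $K(\ell)=\max_m\omega(m,\ell)$. As $K$ is supermultiplicative, we get
\begin{equation}\label{eq:limit}
\lim_{\ell\rightarrow\infty}\sqrt[\ell]{K(\ell)}=\sup_{\ell\geq1}\sqrt[\ell]{K(\ell)}=\sup_m C(S_m).
\end{equation}
The capacity is at most the fractional chromatic number, which is $m(m-1)/\lfloor m^2/4\rfloor$ for $S_m$, see \cite{kms,gkz}. For even $m$ this is the upper bound of Theorem \ref{thm:capacity}. The argument below works for both parities and gives a smaller bound for odd $m\geq 5$.

\begin{proof}[Proof of Theorem \ref{thm:capacity}]
The sequence $C(S_m)$ is nondecreasing, and $C(S_3)\geq3$ because $T$ is a triangle in $S_3$. The construction of Section \ref{sec:lower} uses letters over a five-element set, so $C(S_5)\geq\gamma$. It remains to prove that $C(S_m)\leq4-4/m$ for every $m\geq4$, which includes $C(S_4)\leq3$.

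Let $U\subseteq\mathbb R^{E(K_m)}$ be the orthogonal complement of the characteristic vectors of the $m$ stars of $K_m$. Since $\binom m2>m$, the space $U$ is not zero. The projections of the standard basis vectors onto $U$ span $U$, and by symmetry they have equal length. Normalize them to get unit vectors $f_{ab}=f_{ba}$. For fixed $b$ the $m-1$ vectors $f_{ab}$ add up to zero, and by symmetry their pairwise inner products are equal. Hence $\langle f_{ab},f_{bc}\rangle=-1/(m-2)$ whenever $a,b,c$ are distinct.

Take orthonormal vectors $h,e_1,\ldots,e_m$ that are orthogonal to $U$ in a larger space, and let
$$u(ab):=h+\sqrt{\frac{m-1}{m}}\,(e_a-e_b)+\sqrt{\frac{m-2}{m}}\,f_{ab}.$$
Then $\langle u(ab),h\rangle=1$ and $\|u(ab)\|^2=4-4/m$. For distinct $a,b,c$ we have
$$\langle u(ab),u(bc)\rangle=1-\frac{m-1}{m}-\frac1m=0,\qquad
\langle u(ab),u(ba)\rangle=1-\frac{2(m-1)}{m}+\frac{m-2}{m}=0.$$
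Thus any two colliding letters have orthogonal vectors, and Lemma \ref{lem:lovasz} gives $\omega(m,\ell)\leq(4-4/m)^\ell$.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

Since $K(2)=9$ by \cite{gkz}, the first value of $\ell$ for which Conjecture \ref{conj:kms} fails lies between $3$ and $92$. We see no reason to expect that $92$ is the answer. Any shorter chain in Lemma \ref{lem:chain} would lower it.

\begin{question}
What is the smallest $\ell$ for which $K(\ell)>3^\ell$?
\end{question}

The ratio $K(\ell)/3^\ell$ grows exponentially, but our constant $\gamma$ exceeds $3$ only by a very small amount. Thus the limit in (\ref{eq:limit}) is still far from being determined.

\begin{question}\label{q:four}
Is it true that $\lim_{\ell\rightarrow\infty}\sqrt[\ell]{K(\ell)}=4$?
\end{question}

By Theorem \ref{thm:capacity}, a positive answer would need letters over sets of unbounded size. The question is related to the original problem of K\"orner and Malvenuto, who conjectured in \cite{colliding} that for the path on $[n]$ there are $\binom{n}{\lfloor n/2\rfloor}$ pairwise path-different permutations of $[n]$. The best lower bound that we know of has exponential growth rate about $1.8155$, see \cite{oriented}, and our result does not improve it. However, the path contains a matching with $\lfloor n/2\rfloor$ edges. Hence by the proof of Corollary \ref{corr:main}, a lower bound of $3.3$ for the limit in (\ref{eq:limit}) would improve this growth rate, and a positive answer to Question \ref{q:four} would give $2^{n-o(n)}$ permutations.

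\end{document}
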